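\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newcommand{\cqfd}{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pr}{\noindent{\bf \textit{Proof: }}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\title{\bf Interior blow up from step data for the gas chromatography system with three or more species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study isothermal gas-solid chromatography with sorption effect for $n$ species and thermodynamically consistent isotherms. For two species, data of bounded variation are known to give a bounded velocity. We prove that this fails as soon as $n\ge3$. For four species we exhibit an open set of isotherms, containing explicit rational ones, with the following property: a uniform column, fed at constant velocity with two successive constant mixtures, has an entropy solution whose velocity becomes infinite in finite time beyond an interior point. For a second open set the flow stops in finite time. All shocks satisfy the Lax and Liu conditions and have dispersion profiles. For three species the same phenomena occur with undercompressive shocks, which also have dispersion profiles.
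\end{abstract}

\noindent{\bf AMS Classification}: 35L65, 35L67, 35B44, 35Q35.

\medskip
\noindent{\bf Key words}: conservation laws, blow up, large data, gas chromatography, sorption effect, shock reflection, viscous profiles.

\section{Introduction}

In the process called Pressure Swing Adsorption (PSA), a mixture of $n$ gases flows through a column filled with an adsorbing solid. Let $c=(c_1,\dots,c_n)$ be the gaseous concentrations, $q_i(c)$ the adsorbed ones (the isotherms) and $u$ the velocity of the gas. At constant temperature and pressure, and with instantaneous exchanges between the phases, the PSA system is
\begin{equation}\label{psa}
\dt\big(c_i+q_i(c)\big)+\dx(u\,c_i)=0\quad(1\le i\le n),\qquad c_1+\dots+c_n=1,
\end{equation}
for $t>0$, $x>0$. One prescribes $c(0,x)$, $c(t,0)$ and $u(t,0)>0$. The velocity is an unknown because adsorption removes gas from the flow. Thermodynamics requires the isotherms to derive from a potential (see \cite{Ru84,JSV97}):
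\begin{equation}\label{gibbs}
q_i=c_i\,\partial_i\Psi(c).
\end{equation}

The case $n=2$ is well understood. Bourdarias, Gisclon and Junca \cite{BGJ06,BGJ07} obtained global entropy solutions with bounded velocity for large $BV$ concentrations. In \cite{BGJ10} they found that a shock followed by a rarefaction can restore the concentration and increase the velocity. With infinitely many such pairs in the data, they made $u$ blow up on $\{t=0\}$. With Peng \cite{BGJP16} they then identified $BV^{1/3}$ as the critical space. In these examples the data already have infinite variation, and the authors of \cite{BGJ10} regard their blow up as artificial. This leaves open whether the model can create the singularity by itself, from data that can actually be injected.

This is an instance of the large data problem for systems of conservation laws, see \cite{Br23}. Jenssen \cite{J00} and Baiti and Jenssen \cite{BJ01} obtained blow up from step data by reflecting a wave infinitely often between two approaching shocks. Their $3\times3$ systems are built for this purpose and have no strictly convex entropy. Young \cite{Y03} uses a feedback between two boundaries. For the $p$-system, the total variation is known to blow up for approximate solutions \cite{BCZ18}, and for convex integration solutions on which no entropy inequality is imposed \cite{K24}.

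We show that system (\ref{psa})--(\ref{gibbs}) blows up inside the column, from step data with two jumps, for three species or more. To our knowledge no blow up from $BV$ data was known for a thermodynamically consistent model of chromatography. We borrow the reflection pattern from \cite{J00} and the amplification of the velocity from \cite{BGJ10}. The new point is that the reflections can sustain themselves although every shock dissipates entropy. A single shock bounces between two approaching fronts, a weak one is amplified, and its strength then saturates. Outside the two fronts only two species are present. Thus the fronts emit, in finite time, an infinite train of the kind that was put in the data in \cite{BGJ10}.

Section \ref{secPSA} presents the system and the assumptions. Section \ref{secRef} studies the reflections for four species. The two main theorems are stated, discussed and proved in Section \ref{secBU}.

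\section{The PSA system}\label{secPSA}

\subsection{General properties}

Let $\rho=\sum c_i$ and $\Sigma=\{c_i\ge0,\ \rho=1\}$. The potential $\Psi$ is smooth near $\Sigma$, and $\Pi$ is its restriction to $\{\rho=1\}$. We call $\Psi$ \emph{physical} if, on $\Sigma$,
$$\partial_i\Psi>0,\qquad \partial_i\partial_j\Psi<0\ \ (i\ne j),\qquad \big(\delta_{ij}\partial_i\Psi+\sqrt{c_ic_j}\,\partial_i\partial_j\Psi\big)_{ij}\ \hbox{ is positive definite}.$$
Then $q_i\ge0$, the species compete ($\partial_jq_i\le0<\partial_iq_i$) and the adsorbed phase is stable. This condition is $C^2$ open, is invariant under positive multiples, and holds for the Langmuir potential $\ln(1+\rho)$.

Set
$$h=\sum q_i,\qquad N=1+h,\qquad f=q-h\,c.$$
The sum of equations (\ref{psa}) is $\dt N+\dx u=0$. As in \cite{BGJP16}, we introduce the Lagrangian variable $y$ by $dy=u\,dt-N\,dx$. Since
\begin{equation}\label{forms}
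u\,c\,dt-(c+q)\,dx=c\,dy-f\,dx,
\end{equation}
the concentrations solve the closed system
\begin{equation}\label{lag}
\dx c+\partial_yf(c)=0,\qquad c\in\Sigma .
\end{equation}
From now on \emph{speed} means $dy/dx$, and \emph{lower} and \emph{upper} refer to $y$.

We have $f_i=c_ik_i$ with $k_i=\partial_i\Psi-h=d\Pi(\mathbf e_i-c)$, where $(\mathbf e_i)$ is the canonical basis. So $f$ depends only on $\Pi$. For vectors tangent to $\Sigma$ put $\langle\xi,\xi'\rangle_c=\sum\xi_i\xi_i'/c_i$. In the interior of $\Sigma$,
\begin{equation}\label{grad}
\langle f,\xi\rangle_c=d\Pi(\xi),\qquad \langle Df\,\xi,\xi'\rangle_c=d^2\Pi(\xi,\xi')+\sum f_i\,\xi_i\xi'_i/c_i^2 .
\end{equation}
Hence $Df$ is self-adjoint, with real eigenvalues $\lambda_1\le\dots\le\lambda_{n-1}$. The strictly convex function $\eta=\sum c_i\ln c_i$ is an entropy of (\ref{lag}), with flux $Q=\sum f_i\ln c_i-\Pi$. In the original variables the entropy inequality is the free energy inequality
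\begin{equation}\label{ent}
\dt\Big(\sum(c_i+q_i)\ln c_i-\Psi\Big)+\dx\Big(u\sum c_i\ln c_i\Big)\le0 .
\end{equation}

The velocity is recovered from $c$ as follows. The lines $t=\hbox{const}$ are the trajectories of
\begin{equation}\label{traj}
dy/dx=-N(c(x,y)),
\end{equation}
and $u=\dt y$ solves the linearized equation $du/dx=-u\,\partial_yN$. In a rarefaction of speed $\lambda$ we have $dN/dx=-(N+\lambda)\,\partial_yN$ along a trajectory. At a shock of speed $\theta$, moving the crossing point by $dx$ moves the trajectory vertically by $(N+\theta)\,dx$ on each side. Therefore, along a trajectory,
\begin{equation}\label{rule}
d\ln u=\frac{dN}{N+\lambda}\ \hbox{ in a rarefaction},\qquad \frac{u}{N+\theta}\ \hbox{ is continuous at a shock}.
\end{equation}

\subsection{Admissible shocks}

A shock $(c^-,c^+)$, with lower state $c^-$, upper state $c^+$ and speed $\theta$, is \emph{admissible} if the equation
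\begin{equation}\label{prof}
c'=f(c)-\theta c-m,\qquad m=f(c^\pm)-\theta c^\pm,
\end{equation}
has an orbit in $\Sigma$ going from $c^-$ to $c^+$. This is the physical criterion. Indeed, add the axial dispersion $D\,\dx^2c_i$ to the right-hand side of (\ref{psa}). A travelling wave with velocity $V>0$ then satisfies $u=V(N+\theta)$ for a constant $\theta$, and solves (\ref{prof}) in the variable $V(Vt-x)/D$.

Admissible shocks satisfy the entropy inequality. If $c_i$ vanishes at a point of the orbit then $m_i=0$ and $c_i\equiv0$, and we discard this species. Then
$$\big(Q(c)-\theta\eta(c)-\eta(c)'\big)'=-\langle c',c'\rangle_c\le0 .$$
Since $\eta(c)$ has limits at both ends, $\eta(c)'$ tends to $0$ along sequences at both ends. This gives $Q(c^+)-Q(c^-)\le\theta\,(\eta(c^+)-\eta(c^-))$.

\begin{definition}
An admissible solution on $[0,T[$ is a weak solution of (\ref{psa}) satisfying (\ref{ent}) such that, on each strip $[0,T']\times\R_+$ with $T'<T$, $\ln u$ is bounded and $c$ consists of finitely many constant states, rarefactions and admissible shocks.
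\end{definition}

We also check Liu's condition \cite{L76}. Along the Hugoniot curve issued from $c^-$, it requires the speed to be at least $\theta$ up to $c^+$. Along the curve issued from $c^+$, it requires the speed to be at most $\theta$ up to $c^-$. We use either form.

\subsection{The Riemann problem on an edge}

On an edge of $\Sigma$ only two species are present. In an affine coordinate $v$, system (\ref{lag}) becomes a scalar law $\dx v+\partial_y\varphi(v)=0$. Let $I$ be a compact segment of the edge on which $N\ge2$, $|\varphi'|\le1$, and one of $\varphi''$, $\varphi'''$ does not vanish.

The Riemann problem with states $v^-,v^+\in I$ is solved with the lower convex envelope of $\varphi$ between these states if $v^-<v^+$, and with the upper concave envelope otherwise \cite{D16}. We call its solution the \emph{fan} $(v^-,v^+)$. It contains at most one shock and one rarefaction. The chord of the shock does not touch the graph between its ends, so the shock is admissible and satisfies Liu's condition.

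Let $\cA(v^-,v^+)$ be the area between the graph and the envelope. It is a continuous function, and it is positive if $\varphi''$ changes sign between $v^-$ and $v^+$. Following \cite{BGJ07,BGJ10}, define $G>0$ by $G'/G=-N'/(N+\varphi')$ and set $W=u\,G$. Then
\begin{equation}\label{Gsec}
(N+\varphi')\,\frac{G''}{G}=-N''+\frac{N'(2N'+\varphi'')}{N+\varphi'} .
\end{equation}
The next lemma is a quantitative form of the monotonicity of $W$ used in \cite{BGJ10}. Note that, as $x$ increases, a trajectory of (\ref{traj}) crosses a fan from its upper side to its lower side.

\begin{lemma}\label{amp}
Assume $G''<0$ on $I$. Then $W$ does not decrease along a trajectory crossing the fan $(v^-,v^+)$. The total increase of $\ln W$ is at least $\kappa\,\cA(v^-,v^+)$, where $\kappa>0$ does not depend on $v^\pm$. If $G''>0$, the same holds for $1/W$.
\end{lemma}

\pr by (\ref{rule}), $W$ is constant in a rarefaction. At a shock with states $v_1$ (lower) and $v_2$ (upper) we have $W_1/W_2=H(v_1)/H(v_2)$, where $H=G\,(N+\theta)$. Now $H'=G'(\theta-\varphi')$. If $\ell$ is the chord, an integration by parts gives
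$$H(v_1)-H(v_2)=-\int_{v_1}^{v_2}G''\,(\varphi-\ell)\,dv .$$
Here $(v_2-v_1)(\varphi-\ell)\ge0$, and $H$ lies between two positive constants. The result follows. \cqfd

\subsection{Main assumptions}\label{ass}

Let $n=4$. We use the coordinates
$$s=\tfrac12(c_1+c_2-c_3-c_4),\qquad p=c_1-c_2,\qquad r=c_3-c_4,$$
and we write $\sigma=\frac12+s$, $\tau=\frac12-s$. The origin is $O=(\frac14,\frac14,\frac14,\frac14)$. We need two segments, lying on opposite edges:
$$I_-=\{c_1=c_2=0,\ |r|\le\tfrac1{20}\},\qquad I_+=\{c_3=c_4=0,\ |p|\le\tfrac1{20}\}.$$
The reference potential is the polynomial
\begin{equation}\label{Pi}
\Pi_\eps=s+\frac A2(p^2-r^2)+B\,pr-8s\,(\tau p^2+\sigma r^2),\qquad A=\frac{3-8\eps}5,\quad B=\frac{6(1-\eps)}5 .
\end{equation}
Fix a closed ball of $\{\rho=1\}$ containing $\Sigma$ in its interior. Given $\eps,\mu>0$, our assumptions are:
\begin{itemize}
\item[(H1)] up to an additive constant, $\|\Pi-\Pi_\eps\|_{C^6}<\mu$ on this ball;
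\item[(H2)] $h>1$ on $\Sigma$;
\item[(H3)] $G''<0$ on $I_-$ and on $I_+$.
\end{itemize}
We denote by (H3$'$) the assumption $G''>0$ on $I_-$ and on $I_+$. All these conditions are open.

We say that $\Pi$ is \emph{symmetric} if $\Pi(s,-p,-r)=\Pi(s,p,r)$. This is the case for two pairs of mirror image molecules on an achiral adsorbent. The assumptions are met by statistical isotherms \cite{Ru84,JSV97}, whose potential is a multiple of the logarithm of a polynomial with positive coefficients.

\begin{proposition}\label{ex}
Let $\eps,\mu>0$ be small, and let
$$\Psi_\pm=\frac{16}{\delta}\ln Z_\pm,\qquad Z_\pm=(1+\rho)^4+\delta\,\big(\Pi_\eps\pm3(\rho-1)(p^2+r^2)\big).$$
For $\delta>0$ small enough, $Z_\pm$ is a quartic polynomial in $c$ with positive coefficients. The potentials $\Psi_\pm$ are physical and symmetric, and satisfy (H1) and (H2). Moreover $\Psi_+$ satisfies (H3) and $\Psi_-$ satisfies (H3$'$).
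\end{proposition}

\pr every monomial of degree at most four occurs in $(1+\rho)^4$, so the coefficients are positive. The potentials are physical because $\delta\Psi_\pm/64\to\ln(1+\rho)$. On $\{\rho=1\}$ we have, in every $C^k$ norm, $\Psi_\pm=\hbox{const}+\Pi_\eps+O(\delta)$ and
$$h=\frac{32}\delta-s-4s(p^2+r^2)+16s^2(p^2-r^2)\pm3(p^2+r^2)+O(\delta).$$
Thus $N''=4\pm6+O(\delta)$ on $I_+$ and $N''=-4\pm6+O(\delta)$ on $I_-$. The last term in (\ref{Gsec}) is $O(\delta)$, so $G''$ has the sign of $-N''$. \cqfd

\section{Reflections between two shocks}\label{secRef}

We first describe, for any $n$, the states that we are looking for. Set $\omega=1/100$.

\begin{definition}[Chain]\label{chain}
Let $I_-$, $I_+$ be compact segments in two edges of $\Sigma$. Assume that, on $I_\pm$, $|\varphi'\mp\frac35|\le\omega$ and one of $\varphi''$, $\varphi'''$ does not vanish. A chain consists of states $U_j\in\Sigma$ $(j\ge0)$ and $E_j$ $(j\ge-2)$, with $E_j\in I_+$ for even $j$ and $E_j\in I_-$ for odd $j$, such that, for $j\ge0$:
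\begin{enumerate}
\item if $j$ is even, $(U_{j+1},U_j)$ and $(U_j,E_j)$ are admissible shocks, with speeds within $\omega$ of $1$ and $-\frac12$ respectively;
\item if $j$ is odd, $(U_j,U_{j+1})$ and $(E_j,U_j)$ are admissible shocks, with speeds within $\omega$ of $-1$ and $\frac12$ respectively;
\item for even $j$, the sum $\cA(E_{j+2},E_j)+\cA(E_{j+4},E_{j+2})$ has a positive lower bound.
\end{enumerate}
\end{definition}

The shocks joining $U_j$ and $E_j$ are called \emph{walls}. In this section we build chains for $n=4$ under assumption (H1).

\subsection{The flux}

With $R=p\,\Pi_p+r\,\Pi_r$, one has $k_{1,2}=\tau\Pi_s\pm\Pi_p-R$ and $k_{3,4}=-\sigma\Pi_s\pm\Pi_r-R$. The components of $f$ are therefore
\begin{equation}\label{flux}
\begin{aligned}
f^s&=\sigma\tau\,\Pi_s+\tau p\,\Pi_p-\sigma r\,\Pi_r,\\
f^p&=p\,(\tau\Pi_s-R)+\sigma\,\Pi_p,\\
f^r&=-r\,(\sigma\Pi_s+R)+\tau\,\Pi_r .
\end{aligned}
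\end{equation}
For $\Pi_\eps$, the scalar flux is $\varphi=-Ar(1-r^2)$ on $I_-$ and $\varphi=Ap(1-p^2)$ on $I_+$. So the segments $I_\pm$ are as in Definition \ref{chain} when $\eps$ and $\mu$ are small.

For $\Pi_\eps$ and on the axis $p=r=0$, we have $f=(\frac14-s^2,0,0)$ and $Df=\mathrm{diag}(-2s,M(s))$, where
\begin{equation}\label{M}
M(s)+s\,\mathrm{Id}=\begin{pmatrix}\frac12+\sigma A-16s\sigma\tau&\sigma B\\ \tau B&-\frac12-\tau A-16s\sigma\tau\end{pmatrix}.
\end{equation}
The matrix $M(0)$ is diagonal in the coordinates $(a,b)$ defined by
$$p=3a-b,\qquad r=a+3b .$$
Give weight $1$ to $a,b$ and weight $2$ to $s,\eps$. Let $O_k$ denote a smooth function whose Taylor expansion contains only terms of weight at least $k$. For $\Pi_\eps$ we find
\begin{equation}\label{wallcond}
\begin{aligned}
\Pi_p&=(3-6\eps-24s)\,a+(3-2\eps+8s)\,b+O_5,\\
\Pi_r&=(3-2\eps-8s)\,a-(3-6\eps+24s)\,b+O_5,
\end{aligned}
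\end{equation}
and $R=12(a^2-b^2+ab)+O_4$. Then (\ref{flux}) gives
\begin{equation}\label{exp}
\begin{aligned}
f^s&=\tfrac14-s^2-(7+8\eps)(a^2+b^2)-12s\,(a^2-b^2+ab)+O_6,\\
f^a&=(1-\eps)\,a+\tfrac s5(6b-22a)-28a^3-4ab^2+12b^3+O_5,\\
f^b&=-(1-\eps)\,b-\tfrac s5(6a+22b)+28b^3+4a^2b+12a^3+O_5 .
\end{aligned}
\end{equation}
Near $O$ the system is thus strictly hyperbolic, with eigenvalues close to $-1,0,1$.

Finally let $J(c)=(c_4,c_3,c_1,c_2)$, that is $J(s,a,b)=(-s,-b,a)$. If $c(x,y)$ solves (\ref{lag}) for $\Pi$, then $Jc(x,-y)$ solves it for $-\Pi\circ J^{-1}$. This transformation leaves $\Pi_\eps$ unchanged and exchanges the lower and upper sides. It will halve the proofs.

\subsection{The walls}

A species that is absent on one side of a shock and present on the other must travel with the shock. This leads to the surfaces
$$S_-=\{k_1=k_2\}=\{\Pi_p=0\},\qquad S_+=\{k_3=k_4\}=\{\Pi_r=0\},$$
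which are smooth near $O$ by (\ref{wallcond}).

\begin{lemma}\label{wall}
Let $\Pi$ be $C^6$ close to $\Pi_0$ and let $U$ be close to $O$. If $U\in S_-$, there is a state $E(U)\in I_-$ such that $(E(U),U)$ is an admissible shock with speed $k_1(U)$, close to $\frac12$. If $U\in S_+$, there is a state $E(U)\in I_+$ such that $(U,E(U))$ is an admissible shock with speed $k_3(U)$, close to $-\frac12$. Both are Lax $2$-shocks and satisfy Liu's condition. For $\Pi=\Pi_\eps$ and $U\in S_+$,
\begin{equation}\label{pE}
p(E(U))=b\,\big(\tfrac{50}{11}+O_2\big).
\end{equation}
\end{lemma}

\pr thanks to $J$ we only treat $U\in S_-$. Take $\theta=k_1(U)$. For any $E\in I_-$, the Rankine--Hugoniot relations hold for species $1$ and $2$, and for the sum of the four species. The remaining relation is
$$\varphi(r(E))-\theta\,r(E)=f^r(U)-\theta\,r(U).$$
Since $\varphi'-\theta$ is close to $-\frac{11}{10}$, it determines $E$. For $\Pi_\eps$ the right-hand side is $\frac12(a-9b)+O_3=5a+O_3$. By parity $r(E)=-a(\frac{50}{11}+O_2)$, and $J$ turns this into (\ref{pE}).

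The eigenvalues are close to $-\frac35,1,1$ at $E$, and to $-1,0,1$ at $U$. This gives the Lax inequalities. The two other properties are obtained by perturbation of the case $\Pi=\Pi_0$, $U=O$.

\medskip\noindent
\underline{Profile.} In that case the axis carries an orbit of (\ref{prof}), given by $s'=-s(s+\frac12)$, from $s=-\frac12$ to $s=0$. Both ends are hyperbolic. The unstable manifold of $E$ and the stable manifold of $O$ have dimension $2$. They are transversal if $w'=(M(s)-\frac12)w$ has no nonzero bounded solution.

Up to sign, such a solution would have the limit direction $(p,r)=(4,3)$ at $-\infty$, and the limit direction $\pm(-1,3)$ at $+\infty$. This is impossible: the off-diagonal entries of $M$ are nonnegative, so the positive quadrant is invariant. Hence the connection persists. The perturbed orbit stays in $\Sigma$, because $c_i'=c_i(k_i-\theta)$ for $i=1,2$, while $c_3$ and $c_4$ stay away from $0$.

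\medskip\noindent
\underline{Liu's condition.} We seek the Hugoniot curve of $U$ in the form $U+\ell\,(1,w)$ with $w\in\R^2$, and we divide the Rankine--Hugoniot relations by $\ell$. In the reference case they are solved by $w=0$ and the speed $-\ell$. Their differential with respect to $w$ and to the speed is invertible if $M(\ell)+\ell\,\mathrm{Id}$ is.

For $|s|\le\frac12$ we have $|16s\sigma\tau|\le4/(3\sqrt3)<\frac45$. So the diagonal entries in (\ref{M}) have opposite signs, and the determinant is negative. By the implicit function theorem the curve persists on a neighborhood of $[-\frac12,\frac12]$, and it contains $E$ by local uniqueness. The speed remains strictly decreasing in $\ell$, which gives Liu's condition. \cqfd

\subsection{The bouncing shock}

We use $(s,e)$, with $e=b$, as coordinates on $S_+$. Let $U\in S_+$ be close to $O$. Its Hugoniot curve of the third family is almost parallel to the $a$-axis, so it meets $S_-$ at a unique point $U'$ near $O$. Likewise the Hugoniot curve of the first family issued from $U'$ meets $S_+$ at a unique point $U''=(s'',e'')$ near $O$. Set
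$$K_\nu=\{U\in S_+:\ |s|\le\eps,\ \ \nu\le e^2\le\eps\}.$$

\begin{proposition}\label{trap}
There is $\eps_0>0$ and, for each $\eps\in\,]0,\eps_0]$, a number $\mu>0$ such that (H1) implies the following. Let $\nu=\eps/20$ or, if $\Pi$ is symmetric, let $\nu$ be any number in $]0,\eps/20]$. Then every $U_0\in K_\nu$ is the first state of a chain, in which $E_{-1}$ and $E_{-2}$ are the midpoints of $I_-$ and $I_+$. The shocks of the chain satisfy the Lax and Liu conditions.
\end{proposition}

\pr in the first two steps $\Pi=\Pi_\eps$.

\medskip\noindent
\underline{The return map.} Write $U=(s,a,e)$ and $U'=(s',a',b')$, and let $[\,\cdot\,]$ be the value at $U'$ minus the value at $U$. From (\ref{wallcond}),
$$a=e\,\big(1-\tfrac43\eps+\tfrac{32}3s+O_4\big),\qquad a'=-b'\,\big(1+\tfrac43\eps+\tfrac{32}3s'+O_4\big).$$
The shock has speed $\theta=1+O_2$. The relations $\theta[b]=[f^b]$ and $\theta[s]=[f^s]$ first give $[b]=O_3$, $[a]=-2e+O_3$ and $[s]=O_4$. At the next order they read
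$$2[b]=-\tfrac65s\,[a]+12[a^3]+O_5,\qquad [s]=-7[a^2+b^2]-12s\,[ab]+O_6 .$$
Hence $b'=e\,(1+\frac65s-12e^2+O_4)$. Put $g=\frac43\eps-12e^2$. Then $[a^2+b^2]=e^2(4g+\frac{24}5s)+O_6$ and $[ab]=-2e^2+O_4$, so that
$$a'=-e\,\big(1+g+\tfrac{178}{15}s+O_4\big),\qquad s'=s-e^2\big(28g+\tfrac{48}5s+O_4\big).$$
The remainders factor in this way because $a'$ is odd in $e$, while $s'-s$ is even in $e$ and vanishes at $e=0$. Applying the same formulas to $JU'$, we get
$$e''=a'\,\big(1+g-\tfrac{178}{15}s+O_4\big),\qquad s''=s'+e^2\big(28g-\tfrac{48}5s+O_4\big).$$
Consequently, for $|s|\le\eps$ and $0<e^2\le\eps$,
\begin{equation}\label{ret}
-\frac{e''}{e}=1+\frac83\,\eps-24\,e^2+O(\eps^2),\qquad \frac{s''-s}{e^2}=-\frac{96}5\,s+O(\eps^2).
\end{equation}

\noindent
\underline{The shock speeds.} For $0\le z\le1$, consider the point of the Hugoniot curve of $U$ whose $a$-coordinate is $\tilde a=a+z(a'-a)$. Let $\Theta(z)$ be the corresponding speed, so that $\Theta(0)=\lambda_3(U)$ and $\Theta(1)=\theta$. Along this curve the increments of $s$ and $b$ are $(\tilde a-a)(-7(a+\tilde a)+O_3)$ and $(\tilde a-a)\,O_2$. The relation for $f^a$ then gives
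$$\Theta=1-\eps-\tfrac{22}5s-4b^2-28(a^2+a\tilde a+\tilde a^2)-\tfrac75(a+\tilde a)(6b-22\tilde a)+O_4 .$$
At leading order $a=b=e$ and $\tilde a=(1-2z)e$. The same formula with $a=\tilde a=-e$ gives $\lambda_3(U')$. Using parity again, we obtain
\begin{equation}\label{liu}
\frac{\theta-\Theta(z)}{(1-z)\,e^2}=\frac{56}5(1+z)+O(\eps),\qquad \frac{\lambda_3(U')-\theta}{e^2}=\frac{112}5+O(\eps).
\end{equation}
The transformation $J$ gives the corresponding estimates for $(U',U'')$.

\medskip\noindent
\underline{Perturbation of the potential.} Fix a small $\eps$. The states $U'$, $U''$, $E(U)$ and the speeds are given by the implicit function theorem. As $C^3$ functions of $(s,e,z)$, they depend continuously on $\Pi\in C^6$. So, for small $\mu$, the estimates (\ref{ret}), (\ref{liu}) and
\begin{equation}\label{ratio}
4\le p(E(U))/e\le5
\end{equation}
hold on the compact set $K_{\eps/20}$.

If $\Pi$ is symmetric, the numerators in these quotients keep their parity in $e$ and still vanish at $e=0$. By Taylor's formula the quotients then depend continuously on $\Pi$, uniformly up to $e=0$. In that case the estimates hold on every $K_\nu$ with the same $\mu$.

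\medskip\noindent
\underline{Invariance of $K_\nu$.} By (\ref{ret}), $|s''|\le\eps(1-\frac{96}5e^2)+C\eps^2e^2\le\eps$. Moreover $|e''|>|e|$ if $e^2\le\eps/10$, and $|e''|<|e|$ if $e^2\ge\eps/8$. In all cases $e''/e=-1+O(\eps)$. Hence $U''\in K_\nu$ and $e\,e''<0$.

\medskip\noindent
\underline{Admissibility.} By (\ref{liu}), $(U',U)$ satisfies the Lax and Liu conditions strictly. The profile follows by the argument of Majda and Pego \cite{MP85}. On a small fixed ball around $O$, the field (\ref{prof}) is $C^1$ close to the linear field $(s,a,b)\mapsto(-s,0,-2b)$. It therefore has a center manifold, which is a graph over the $a$-axis and contains all the equilibria near $O$.

Apart from $U$, these equilibria are the points of the Hugoniot curve where the speed is $\theta$. By (\ref{liu}) none lies strictly between $U'$ and $U$, so this arc is an orbit. It ends at $U$, which is a sink because $\lambda_3(U)<\theta$. The shock $(U',U'')$ is treated in the same way.

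\medskip\noindent
\underline{The chain.} For even $j\ge0$ set $U_{j+1}=U_j'$ and $U_{j+2}=U_j''$. For all $j\ge0$ set $E_j=E(U_j)$. Properties 1 and 2 of Definition \ref{chain} hold. By (\ref{ratio}), the numbers $p(E_0),p(E_2),\dots$ have alternating signs and modulus at least $4\sqrt\nu$.

On $I_+$ we have $\varphi'''<0$. The inflection point is $p=0$ if $\Pi$ is symmetric, and it satisfies $|p|\le\sqrt{\eps/20}$ in general if $\mu$ is small. So the pairs $(E_{j+2},E_j)$ lie in a compact set on which $\cA>0$. This is property 3. \cqfd

\section{The blow up solution}\label{secBU}

\subsection{Main results}

We consider data of the form
\begin{equation}\label{data}
c(0,x)=E_{-1},\qquad u(t,0)=1,\qquad c(t,0)=\begin{cases}U_0,&0<t<1,\\ E_{-2},&t>1.\end{cases}
\end{equation}

\begin{theorem}[Blow up for an open set of isotherms]\label{th4}
Let $n=4$, and let $\eps,\mu$ be as in Proposition \ref{trap}. Assume (H1), (H2) and (H3). Take
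$$E_{-1}=(0,0,\tfrac12,\tfrac12),\qquad E_{-2}=(\tfrac12,\tfrac12,0,0),\qquad U_0\in K_{\eps/20}.$$
Then there are finite constants $T>1$ and $X,\alpha,C>0$, and an admissible solution of (\ref{psa}), (\ref{data}) on $[0,T[$, such that:
\begin{itemize}
\item[(a)] $u(t,x)\ge C^{-1}(T-t)^{-\alpha}$ for almost all $t<T$ and $x\ge X$;
\item[(b)] the total variation of $c(t,\cdot)$ on $[0,X]$ is at least $C^{-1}|\ln(T-t)|$ for $t$ close to $T$;
\item[(c)] $\ln u$ is bounded on $[0,T[\,\times[0,X']$ for every $X'<X$.
\end{itemize}
All the shocks satisfy the Lax and Liu conditions. If (H3$'$) holds instead of (H3), then (a) is replaced by
\begin{itemize}
\item[(a$'$)] $u(t,x)\le C\,(T-t)^{\alpha}$ for almost all $t<T$ and $x\ge X$.
\end{itemize}
If $\Pi$ is symmetric, the result holds for $U_0$ in any $K_\nu$ with $0<\nu\le\eps/20$, hence for states $U_0$ arbitrarily close to $O$.
\end{theorem}

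\begin{theorem}[Three species are enough]\label{th3}
Let $n=3$. There are a physical potential, data of the form (\ref{data}) and an admissible solution satisfying (a), (b) and (c). The same is true with (a$'$) in place of (a).
\end{theorem}

Let us comment on these statements.
\begin{itemize}
\item By Proposition \ref{ex}, each case of Theorem \ref{th4} applies to a nonempty open set of physical potentials, which contains explicit rational isotherms.
\item In view of \cite{BGJ06,BGJ07}, the number of species in Theorem \ref{th3} is optimal. In that theorem the walls are undercompressive, or transitional in the sense of \cite{IMP90}.
\item The scaling $(t,x)\mapsto(kt,kx)$ makes $T$ and $X$ as small as we wish. The blow up thus occurs in a column of any length.
\item Let $\Pi$ be symmetric and $U_0=O$. The problem then reduces to a scalar law on the axis $p=r=0$. Two shocks merge into one, and $u$ stays bounded for all time. Theorem \ref{th4} says that arbitrarily small perturbations of these data lead to blow up.
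\item For two species it is conjectured in \cite{BGJ10} that no blow up occurs if $\ln u$ is bounded on $\{t=0\}$. Here $u$ is constant on that line, so the conjecture does not extend to $n\ge3$.
\end{itemize}

Both theorems rest on the following statement, which is valid for any $n$.

\begin{proposition}\label{main}
Assume that $h>1$ on $\Sigma$, and let a chain be given. If $G''<0$ on $I_-\cup I_+$, problem (\ref{psa}), (\ref{data}) has an admissible solution satisfying (a), (b) and (c). If $G''>0$ there, it has one satisfying (a$'$), (b) and (c). The waves of this solution are the shocks of the chain and fans in $I_\pm$.
\end{proposition}

We prove it in the next two subsections.

\subsection{A solution with infinitely many reflections}

\underline{The concentrations.} We solve (\ref{lag}) with $c(0,y)$ equal to $E_{-1}$, $U_0$ and $E_{-2}$ on $y<0$, $0<y<1$ and $y>1$ respectively. We define points $P_j=(x_j,y_j)$, starting with $P_{-1}=(0,1)$ and $P_0=(0,0)$. The waves issued from them are, in order of increasing speed:
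\begin{itemize}
\item at $P_{-1}$: the wall $(U_0,E_0)$ and the fan $(E_0,E_{-2})$;
\item at $P_j$, for even $j\ge0$: the fan $(E_{j-1},E_{j+1})$, the wall $(E_{j+1},U_{j+1})$ and the shock $(U_{j+1},U_j)$;
\item at $P_j$, for odd $j\ge1$: the shock $(U_j,U_{j+1})$, the wall $(U_{j+1},E_{j+1})$ and the fan $(E_{j+1},E_{j-1})$.
\end{itemize}
For $j\ge0$, $P_{j+1}$ is the point where the bouncing shock issued from $P_j$ meets the wall issued from $P_{j-1}$. The listed waves solve exactly the Riemann problem created by each collision. The even points lie on the lower wall and the odd points on the upper wall. The state in the triangle $P_{j-1}P_jP_{j+1}$ is $U_j$.

Let $d_j$ be the distance between the walls at $x=x_j$, so that $d_{-1}=d_0=1$. The bounds on the speeds give, for $j\ge0$,
\begin{equation}\label{geom}
0.65\,d_j\le x_{j+1}-x_j\le0.68\,d_j,\qquad 0.3\,d_j\le d_{j+1}\le0.36\,d_j .
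\end{equation}
So $P_j$ tends to a point $(X,Y)$, and $X-x_j\le1.1\,d_j$. We work in the domain
$$\Omega=\{0\le x<X\}\cup\{x\ge X,\ x+y<X+Y\}.$$

The fans move away from the walls. Let us check that they do not meet each other in $\Omega$. An upper fan leaves $\Omega$ at $x=X$. Along the lower fan issued from $P_j$, the quantity $x+y$ grows at rate at least $0.39$, whereas $X+Y-x_j-y_j\le1.7\,d_j$. So in both cases the fan issued from $P_j$ has left $\Omega$ when $x=x_j+5d_j$.

At $x=x_{j+2}$ this fan is at distance at least $1.08\,(x_{j+2}-x_j)\ge0.7\,d_j$ from $P_{j+2}$. Inside $\Omega$, its distance to the next fan can decrease by at most $2\omega\cdot5d_j=0.1\,d_j$. Hence there is no other interaction. We have an exact entropy solution of (\ref{lag}) in $\Omega$, with locally finitely many waves.

\medskip\noindent
\underline{The time and the velocity.} Let $y(t,\cdot)$ be the solution of (\ref{traj}) with $y(t,0)=t$. Its slope is less than $-2$, while all wave speeds are at least $-1.01$. So the trajectories cross every wave transversally and at most once. A trajectory through a point $P_j$ lies, on each side of it, in a sector where $c$ is constant. The trajectories are therefore unique in both directions and depend continuously on $t$.

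Let $t_j$ be the label of the trajectory through $P_j$. Comparing slopes, we get
$$0=t_0<1=t_{-1}<t_1<t_2<\cdots,\qquad t_j\le y_j+x_j\max N .$$
So $t_j$ tends to a finite limit $T$.

Let $j\ge1$ and $0\le t\le t_j$. The trajectory with label $t$ passes below or through $P_j$. Since $x+y$ decreases along it and $x_j+y_j<X+Y$, it stays in $\Omega$ for all $x\ge0$. It meets only waves issued from the points $P_i$ with $i\le j$. Except for finitely many $t$, the derivative $u=\dt y$ is given by (\ref{rule}) and $u(t,0)=1$. Each wave changes $\ln u$ by a bounded amount, so
\begin{equation}\label{rough}
|\ln u(t,x)|\le C\,j\qquad\hbox{for }t\le t_j,\ x\ge0 .
\end{equation}

Thus $(t,x)\mapsto(x,y(t,x))$ is bi-Lipschitz on $[0,t_j]\times\R_+$. We regard $c$ as a function of $(t,x)$. By (\ref{forms}), the pair $(u,c)$ is a weak solution of (\ref{psa}) with the data (\ref{data}). The same change of variables turns the entropy inequality into (\ref{ent}). We have built an admissible solution on $[0,T[$.

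\subsection{Blow up of the velocity}

{\bf Proof of Proposition \ref{main}:} assume $G''<0$. Let $t_j<t<t_{j+1}$ with $j\ge1$, and follow the trajectory with label $t$. It starts above all the waves. It passes above $P_i$ for $i\le j$, and below $P_{j+1}$ and $P_{j+2}$. It therefore crosses, in this order:
\begin{enumerate}
\item all the upper fans issued from the points $P_i$ with $i\le j$;
\item the upper wall, one bouncing shock and the lower wall;
\item some lower fans.
\end{enumerate}
The first two stages end before $x=X$.

In the first stage $\ln W$ increases by at least $\gamma j-C$ for some $\gamma>0$, by Lemma \ref{amp} and property 3 of the chain. In the second stage $\ln u$ changes by a bounded amount. In the third stage $W$ does not decrease. Since $\ln G$ is bounded,
\begin{equation}\label{growth}
\ln u(t,x)\ge\gamma j-C\qquad\hbox{for }x\ge X .
\end{equation}
Property 3 also bounds $|E_{i+2}-E_i|+|E_{i+4}-E_{i+2}|$ from below for even $i$. After decreasing $\gamma$, the variation of $c$ in the first stage is at least $\gamma j-C$. This remains true for $t=t_{j+1}$.

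It remains to compare $j$ with $T-t$. At $x=x_{j+1}$, the trajectory through $P_j$ lies below $P_{j+1}$ by at least $0.99\,(x_{j+1}-x_j)$. By (\ref{geom}),
$$\int_{t_j}^{t_{j+1}}u(t,x_{j+1})\,dt\ge\tfrac12\,(0.3)^j .$$
With (\ref{rough}) this gives $t_{j+1}-t_j\ge\exp(-Cj)$. Hence, for $t\le t_{j+1}$,
$$T-t\ge t_{j+2}-t_{j+1}\ge\exp(-C(j+1)).$$
Together with (\ref{growth}) and the bound on the variation, this proves (a) and (b). Property (c) holds because only finitely many waves meet $\{x\le X'\}$. If $G''>0$, the same argument applies to $1/W$ and gives (a$'$). \cqfd

\noindent{\bf Proof of Theorem \ref{th4}:} apply Proposition \ref{main} to the chain of Proposition \ref{trap}. It only remains to look at the shocks contained in the fans. On $I_\pm$ the two eigenvalues transversal to the edge are close to $\mp1$. So these shocks belong to the first family on $I_-$ and to the third family on $I_+$. They satisfy Liu's condition and the Lax inequalities, with equality allowed where the chord is tangent to the graph of $\varphi$. \cqfd

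\subsection{The case of three species}

{\bf Proof of Theorem \ref{th3}:} we first choose a chain of period four. We then build a potential for which its shocks have profiles.

\medskip\noindent
\underline{The states.} Let $\xi=(-3,2,1)$ and $\xi'=(1,-4,3)$. For $j=0,1,2,3$, let $(\beta_j,\beta'_j)$ be $(1,1)$, $(-1,1)$, $(-1,-1)$, $(1,-1)$. For a small $\delta>0$ we prescribe
$$U_j=\tfrac13(1,1,1)+\delta(\beta_j\xi+\beta_j'\xi'),\qquad f(U_j)=\tfrac16(1,0,-1)+\delta(\beta_j\xi-\beta'_j\xi').$$
The Rankine--Hugoniot relations hold with speed $1$ for $(U_1,U_0)$ and $(U_3,U_2)$, and with speed $-1$ for $(U_1,U_2)$ and $(U_3,U_0)$. Moreover
$$\begin{aligned}
f(U_j)+\tfrac12U_j&=(\tfrac13,\tfrac16,0)+5\delta\beta_j\,(-1,1,0)&&\hbox{for even }j,\\
f(U_j)-\tfrac12U_j&=(0,-\tfrac16,-\tfrac13)+5\delta\beta_j\,(0,-1,1)&&\hbox{for odd }j.
\end{aligned}$$

Let $I_-\subset\{c_1=0\}$ and $I_+\subset\{c_3=0\}$ be defined by $|v-\frac12|\le\omega/2$, where $v=c_2$. On $I_\pm$ we prescribe the flux
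$$\varphi_\pm(v)=\mp\tfrac1{12}\pm\tfrac35(v-\tfrac12)+(v-\tfrac12)^2 .$$
Define $E_j$ by $\varphi_\pm(v)\pm\frac v2=\pm(\frac16+5\delta\beta_j)$, with the upper signs for even $j$. The walls then satisfy the Rankine--Hugoniot relations with speeds $\mp\frac12$. Also $E_0\ne E_2$ and $E_1\ne E_3$.

Extend the sequences periodically to $j\ge0$, and let $E_{-1}$, $E_{-2}$ be the midpoints of $I_-$, $I_+$. Since $\varphi_+$ is strictly convex, property 3 of Definition \ref{chain} holds. We still need eight orbits of (\ref{prof}):
$$E_j\to U_j,\qquad U_j\to U_k,\qquad U_k\to E_k\qquad(j\in\{1,3\},\ k\in\{0,2\}).$$

\noindent
\underline{Local models.} Draw these eight arcs in the triangle $\Sigma$ as follows. Six of them form two disjoint paths $E_jU_jU_kE_k$ from $I_-$ to $I_+$. The two others run between these paths and cross once, at a point $P$. We now define $\Pi$ on small disjoint patches around $I_\pm$, the states $U_j$ and $P$.

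On a thin collar of $I_-$ take $\Pi=\Pi_-(c_2)+2c_1$. On a thin collar of $I_+$ take $\Pi=\Pi_+(c_2)-2c_3$. Here $v(1-v)\,\Pi_\pm'(v)=\varphi_\pm(v)$. This gives the required fluxes, with $k_1>1$ on $I_-$ and $k_3<-1$ on $I_+$. Each $E_j$ is then a saddle of its profile equation. Its unstable half-orbit (for odd $j$) or its stable half-orbit (for even $j$) crosses the collar.

By (\ref{grad}), a quadratic $\Pi$ can produce at an interior point any value of $f$ and any self-adjoint $Df$. At $U_j$ we take the prescribed flux, with eigenvalues $0,2$ for odd $j$ and $-2,0$ for even $j$.

For odd $j$, the point $U_j$ is a saddle for the speeds $\frac12$ and $1$, and a source for the speed $-1$. The first two half-orbits that we need are tangent to different eigenvectors. So they meet a small circle around $U_j$, for the metric $\langle\cdot,\cdot\rangle_{U_j}$, transversally and at different points. The third one can be chosen through any other point of that circle. Hence the three half-orbits can be given the cyclic order of the drawing. The case of even $j$ is the same, with a sink.

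The two arcs crossing at $P$ have the same speed, and their fields (\ref{prof}) differ by a nonzero constant vector, $\pm4\delta\xi$ or $\pm4\delta\xi'$. So $f(P)$ can be chosen to make the two orbits through $P$ transversal, with the orientation of the drawing.

\medskip\noindent
\underline{Gluing.} Following the drawing, join these pieces of orbits by disjoint smooth arcs outside the patches. Each arc continues the true orbits for a short time at its two ends. By (\ref{grad}), equation (\ref{prof}) is the gradient flow, for $\langle\cdot,\cdot\rangle_c$, of
$$\Phi=\Pi-\sum m_i\ln c_i .$$

Add to $\Pi$ the constants $-2L$, $-L$, $0$, $L$, $2L$ on the patches of $I_-$, of $U_1$ and $U_3$, of $P$, of $U_0$ and $U_2$, and of $I_+$ respectively. This does not change $f$. For large $L$, the increment of $\Phi$ between the ends of each connecting arc is as large as we wish. We can thus parametrize the arc so that $\int\langle c',c'\rangle_c$ equals this increment, without changing the parametrization near its ends.

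Along the arc we prescribe the value and the gradient of $\Phi$ by $\Phi(c)'=\langle c',c'\rangle_c$ and $\mathrm{grad}\,\Phi=c'$. These conditions are compatible, and they agree with the local models near the ends. They are realized by a smooth function $\Pi$ in a tubular neighborhood of the arc. A partition of unity gives a smooth $\Pi$ near $\Sigma$, equal to the local models on the patches and with the prescribed first order jets on the arcs. The eight orbits now exist, and we have a chain.

\medskip\noindent
\underline{The potential.} Set
$$\Psi=\Pi(c/\rho)\pm(\rho-1)\,c_2^2+\Lambda\ln(1+\rho).$$
On $\Sigma$ this equals $\Pi$ up to a constant, and $h=\Lambda/2\pm c_2^2$. For large $\Lambda$ the potential is physical and $h>1$. By (\ref{Gsec}), $\mp G''>0$ on both segments. Proposition \ref{main} concludes the proof. \cqfd

\section{Conclusion}

We end with some consequences and limits of these results.
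\begin{itemize}
\item The large data theory of \cite{BGJ06,BGJ07} is specific to two species. With more species, competition between the gases and the free energy inequality give no a priori bound on the total variation, on $u$ or on $1/u$.
\item With four species the blow up survives small changes of the isotherm, because the reflections are trapped in a compact set of states. The state $U_0$ ranges over an open part of the surface $S_+$. We have not proved stability under general perturbations of the data, nor uniqueness among all admissible solutions.
\item We do not know whether three species can blow up with Lax shocks only. We have not studied the continuation of the solutions after the time $T$.
\item The construction uses the edges of $\Sigma$, where the Hessian of $\eta$ is singular and two eigenvalues may coincide. It does not address the large data problem for the $p$-system studied in \cite{BCZ18}.
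\end{itemize}

\begin{thebibliography}{99}

\bibitem{BJ01}
P.~Baiti and H.~K. Jenssen.
\newblock Blowup in $L^\infty$ for a class of genuinely nonlinear hyperbolic systems of conservation laws.
\newblock {\em Discrete Contin. Dynam. Systems}, 7(4):837--853, 2001.

\bibitem{BGJ06}
C.~Bourdarias, M.~Gisclon, and S.~Junca.
\newblock Some mathematical results on a system of transport equations with an algebraic constraint describing fixed-bed adsorption of gases.
\newblock {\em J. Math. Anal. Appl.}, 313(2):551--571, 2006.

\bibitem{BGJ07}
C.~Bourdarias, M.~Gisclon, and S.~Junca.
\newblock Existence of weak entropy solutions for gas chromatography system with one or two active species and non convex isotherms.
\newblock {\em Commun. Math. Sci.}, 5(1):67--84, 2007.

\bibitem{BGJ10}
C.~Bourdarias, M.~Gisclon, and S.~Junca.
\newblock Blow up at the hyperbolic boundary for a $2\times2$ system arising from chemical engineering.
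\newblock {\em J. Hyperbolic Differ. Equ.}, 7(2):297--316, 2010.

\bibitem{BGJP16}
C.~Bourdarias, M.~Gisclon, S.~Junca, and Y.-J. Peng.
\newblock Eulerian and Lagrangian formulations in $BV^s$ for gas-solid chromatography.
\newblock {\em Commun. Math. Sci.}, 14(6), 2016.

\bibitem{Br23}
A.~Bressan.
\newblock One dimensional hyperbolic conservation laws: past and future.
\newblock arXiv:2310.16707, 2023.

\bibitem{BCZ18}
A.~Bressan, G.~Chen, and Q.~Zhang.
\newblock On finite time BV blow-up for the p-system.
\newblock {\em Comm. Partial Differential Equations}, 43(8):1242--1280, 2018.

\bibitem{D16}
C.~M. Dafermos.
\newblock {\em Hyperbolic Conservation Laws in Continuum Physics}.
\newblock Springer, fourth edition, 2016.

\bibitem{IMP90}
E.~Isaacson, D.~Marchesin, and B.~Plohr.
\newblock Transitional waves for conservation laws.
\newblock {\em SIAM J. Math. Anal.}, 21(4):837--866, 1990.

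\bibitem{JSV97}
F.~James, M.~Sep\'ulveda, and P.~Valentin.
\newblock Statistical thermodynamics models for multicomponent isothermal diphasic equilibria.
\newblock {\em Math. Models Methods Appl. Sci.}, 7(1):1--29, 1997.

\bibitem{J00}
H.~K. Jenssen.
\newblock Blowup for systems of conservation laws.
\newblock {\em SIAM J. Math. Anal.}, 31(4):894--908, 2000.

\bibitem{K24}
S.~G. Krupa.
\newblock Finite time BV blowup for Liu-admissible solutions to $p$-system via computer-assisted proof.
\newblock arXiv:2403.07784, 2024.

\bibitem{L76}
T.-P. Liu.
\newblock The entropy condition and the admissibility of shocks.
\newblock {\em J. Math. Anal. Appl.}, 53:78--88, 1976.

\bibitem{MP85}
A.~Majda and R.~L. Pego.
\newblock Stable viscosity matrices for systems of conservation laws.
\newblock {\em J. Differential Equations}, 56(2):229--262, 1985.

\bibitem{Ru84}
D.~M. Ruthven.
\newblock {\em Principles of Adsorption and Adsorption Processes}.
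\newblock Wiley, 1984.

\bibitem{Y03}
R.~Young.
\newblock Blowup of solutions and boundary instabilities in nonlinear hyperbolic equations.
\newblock {\em Commun. Math. Sci.}, 1(2):269--292, 2003.

\end{thebibliography}

\end{document}
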